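\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[breaklinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\title{A short proof of the approximate Lehel conjecture\\ for tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The edges of a $k$-uniform tight cycle are the intervals of length~$k$ in a cyclically ordered vertex set. We give a short, elementary proof that, in any red-blue colouring of the edges of~$K_n^{(k)}$, all but $o(n)$ vertices can be partitioned into a red and a blue tight cycle. This theorem is due to Lo and Pfenninger for $k=4$ and to Pfenninger for general~$k$. Our proof uses no regularity lemma and leaves only $n^{1-c}$ vertices uncovered, where $c=c(k)>0$.
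\end{abstract}

\section{Introduction}

A \emph{$2$-edge-colouring} of a graph or hypergraph assigns one of the colours red and blue to each edge, and a subgraph is \emph{monochromatic} if it uses only one colour. According to a conjecture of Lehel, the vertices of a $2$-edge-coloured complete graph can always be split into a red cycle and a blue cycle, if sets of at most two vertices count as cycles. {\L}uczak, R\"odl and Szemer\'edi~\cite{LRS} confirmed this for large graphs, Allen~\cite{Allen} removed the Regularity Lemma from the argument, and Bessy and Thomass\'e~\cite{BT} settled the conjecture in full.

We are concerned with the same question for \emph{$k$-graphs}, that is, hypergraphs whose edges all have size~$k$. The complete $k$-graph on~$n$ vertices is denoted by~$K_n^{(k)}$. A \emph{tight cycle} is formed by ordering a set of vertices cyclically and taking every~$k$ consecutive ones as an edge. We regard the empty set as a tight cycle of either colour. The other degenerate cycles allowed in the literature will not be needed.

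Bustamante, H\`an and Stein~\cite{BHS} proved that all but $o(n)$ vertices of a $2$-edge-coloured~$K_n^{(3)}$ can be partitioned into a red and a blue tight cycle. Lo and Pfenninger~\cite{LP1} proved the same for~$K_n^{(4)}$. They also showed that four monochromatic tight cycles suffice for~$K_n^{(5)}$, and later~\cite{LP2} that~$k$ suffice for~$K_n^{(k)}$. Pfenninger~\cite{Pf} then obtained one red and one blue cycle for every~$k$. We give a new proof of his theorem, with a polynomial saving in the error term.

\begin{thm}\label{thm:main}
For each $k\ge2$ there are $c>0$ and $n_0$ with the following property. If $n\ge n_0$, then in any $2$-edge-colouring of~$K_n^{(k)}$ there are a red tight cycle and a blue tight cycle which are vertex-disjoint and leave at most $n^{1-c}$ vertices uncovered.
\end{thm}

The cases $k=4$ and $k=5$ imply Theorems~1.2 and~1.3 of~\cite{LP1}, respectively.

The proofs in~\cite{LP1,LP2,Pf} follow the connected matching method of {\L}uczak~\cite{Luczak}. Hypergraph regularity, in the form developed by Allen, B\"ottcher, Cooley and Mycroft~\cite{ABCM}, reduces the problem to finding a large fractional matching in few monochromatic tight components of an \emph{almost} complete $k$-graph. In~\cite{LP1} these components are located with an auxiliary `blueprint'. In~\cite{Pf} the matching is enlarged repeatedly in a sequence of blow-ups, using a structural lemma from~\cite{LP2}. We keep the connected matchings, but need no regularity, almost complete $k$-graphs, blueprints or blow-ups. The only results that we quote are McDiarmid's inequality and the separating hyperplane theorem.

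Here is a sketch of the proof. The monochromatic tight components of a \emph{complete} $k$-graph form a tree under adjacency. Take a smallest subtree that supports a perfect fractional matching. If it had more than two nodes, then convexity would let us move weight from two leaves to a component between them. So one red and one blue component suffice. We apply this to a small random set of vertices. Beforehand, we split almost all of each colour class into a few expanders, within which tight paths are easily joined. The two components of the random set typically lie in two of the expanders, and concentration shows that one fixed pair of expanders nearly works for most random sets. A greedy procedure then covers almost all vertices by long tight paths in these two expanders, and we join the paths into two cycles.

Several ingredients have been used before. The tree structure is a reformulation, for complete $k$-graphs, of~\cite[Lemma~3.6]{LP2}, which is proved there using plane triangulations and the game of Hex. Our parity argument is a variant of that proof. Small random induced subgraphs replace the reduced graph in work of Lang~\cite{Lang} and of Lang and Sanhueza-Matamala (see, for example,~\cite{LSM}). Splitting a dense graph into expanders is a standard device (see~\cite{KLOS}), and Sudakov and Tomon~\cite{ST} used expansion to find tight cycles. Finding long tight paths by deleting sets of small degree, and joining them through a random reservoir, follows R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

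Section~\ref{sec:prelim} fixes the notation and the constants. Section~\ref{sec:exp} deals with expanders, Section~\ref{sec:paths} with the greedy procedure and Section~\ref{sec:match} with fractional matchings in complete $k$-graphs. These three sections are independent of one another. They are combined in Section~\ref{sec:proof}, and Section~\ref{sec:remarks} contains a question.

\section{Preliminaries}\label{sec:prelim}

Fix $k\ge2$ and let $\eps>0$ be sufficiently small in terms of~$k$. Throughout the paper,
\begin{equation}\label{eq:constants}
s=\lceil\eps^{-3}\rceil,\qquad \gamma=s^{-k-1},\qquad \beta=\gamma^{k^2},\qquad n\ge\beta^{-10},
\end{equation}
and $V$ is a set of~$n$ vertices. We shall find two cycles that miss at most $9\eps n$ vertices. Since $\beta^{-10}\le\eps^{-60k^3}$, for large~$n$ we may take $\eps=n^{-1/(60k^3)}$, which gives Theorem~\ref{thm:main}. A reader who only wants the bound $o(n)$ can think of~$\eps$ as fixed and~$n$ as tending to infinity.

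For a real function~$w$ and a finite subset~$X$ of its domain, let $w(X)=\sum_{x\in X}w(x)$. A \emph{fractional matching} in a $k$-graph assigns non-negative weights to the edges so that the weights at each vertex sum to at most~$1$. It is \emph{perfect} if all these sums equal~$1$. Two edges are \emph{adjacent} if they share exactly $k-1$ vertices. In a $2$-edge-coloured $k$-graph, a \emph{monochromatic tight component} is a maximal set of edges of one colour that is connected under adjacency.

\begin{lem}[McDiarmid's inequality~\cite{McD}]\label{lem:mcd}
Let $Z$ be a function of~$t$ independent random variables, and suppose that altering any one of them changes~$Z$ by at most~$d$. Then, for $\lambda>0$, each of $\PP[Z\ge\EE Z+\lambda]$ and $\PP[Z\le\EE Z-\lambda]$ is at most $\exp(-2\lambda^2/(d^2t))$.
\end{lem}

To build tight paths, we have to keep track of the order of the vertices in an edge. A \emph{cyclic edge} is a cyclically ordered $k$-subset of~$V$, written $(x_1\dots x_k)=(x_2\dots x_kx_1)$. Its \emph{faces} are the~$k$ sequences of $k-1$ cyclically consecutive vertices. A \emph{cyclic $k$-graph} is a set~$F$ of cyclic edges, and $\partial F\subseteq V^{k-1}$ denotes the set of their faces. An \emph{$F$-path} is a sequence of at least~$k$ distinct vertices in which any~$k$ consecutive vertices, in their order, form a member of~$F$. An \emph{$F$-cycle} is a cyclic sequence with the same property.

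Let $D(F)$ be the digraph on~$\partial F$ with an arc from $x_1\dots x_{k-1}$ to $x_2\dots x_k$ whenever $(x_1\dots x_k)\in F$. We say that this arc \emph{appends}~$x_k$. Each member of~$F$ gives a directed cycle through its~$k$ faces, and these cycles partition the arcs. So the in-degree and out-degree of a face both equal the number of members of~$F$ having that face. We call this number its \emph{degree}. A directed walk with $k-1$ arcs appends precisely the vertices of its last face, so it is determined by its two ends.

\begin{prop}\label{prop:path}
Let $d>0$ and let $F$ be a cyclic $k$-graph with $|F|>d|\partial F|$. Then $|\partial F|>d^{k-1}$, and there is an $F$-path on more than~$d$ vertices.
\end{prop}

\begin{proof}
While some face has positive degree at most~$d$, delete all members having that face. At most $d|\partial F|$ members are deleted, so we are left with a non-empty $F'\subseteq F$ in which every face has degree greater than~$d$. From any face of~$F'$ there are more than $d^{k-1}$ directed walks with $k-1$ arcs, and they end at different faces. A longest $F'$-path contains every vertex appended by an arc of $D(F')$ leaving its last face, so it has more than~$d$ vertices.
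\end{proof}

\section{Expanders}\label{sec:exp}

In this section, we split a cyclic $k$-graph into a few pieces, in each of which paths can be joined into a cycle.

\begin{defn}
A cyclic $k$-graph~$F$ is an \emph{expander} if $|\partial F|\ge(\gamma n)^{k-1}$ and, for every $A\subseteq\partial F$, at least $2\gamma n^{2-k}|A||\partial F\setminus A|$ arcs of $D(F)$ go from $\partial F\setminus A$ to~$A$.
\end{defn}

\begin{lem}\label{lem:decomp}
Every cyclic $k$-graph~$F$ contains a collection of at most $\gamma^{1-k}$ expanders, no two of which share a face, whose union includes all but at most $2\gamma n^k$ members of~$F$.
\end{lem}

\begin{proof}
For $P\subseteq V^{k-1}$, let $F_P$ consist of the members of~$F$ whose faces all lie in~$P$. Choose a partition~$\mathcal P$ of $V^{k-1}$ that minimises
\[
\Bigl|F\setminus\bigcup_{P\in\mathcal P}F_P\Bigr|+\gamma n^{2-k}\sum_{P\in\mathcal P}|P|^2.
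\]
The partition with one part has value $\gamma n^k$, so at most $\gamma n^k$ members of~$F$ lie in no~$F_P$ with $P\in\mathcal P$. If $|P|<(\gamma n)^{k-1}$, then $|F_P|\le\gamma n|P|$ by Proposition~\ref{prop:path}. Thus such parts account for at most $\gamma n^k$ further members.

There are at most $\gamma^{1-k}$ other parts. Let~$P$ be one of them and let $\varnothing\ne A\subsetneq P$. Splitting~$P$ into~$A$ and $P\setminus A$ lowers the second term above by $2\gamma n^{2-k}|A||P\setminus A|$. By minimality, at least this many members of~$F_P$ have faces in both~$A$ and $P\setminus A$. The directed cycle of each such member has an arc from $P\setminus A$ to~$A$. Taking $|A|=1$ shows that $\partial F_P=P$, and hence~$F_P$ is an expander.
\end{proof}

Call $W\subseteq V$ a \emph{reservoir} for~$F$ if every non-empty collection of at most $\sqrt n$ vertex-disjoint $F$-paths in $V\setminus W$ lies on an $F$-cycle whose other vertices all belong to~$W$.

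\begin{lem}\label{lem:reservoir}
Let $F$ be an expander, and let $W$ contain each vertex of~$V$ independently with probability~$\eps$. Then $W$ is a reservoir for~$F$ with probability at least $1-1/n$.
\end{lem}

\begin{proof}
Let $P=\partial F$ and $L=\lceil\beta^{-2}\rceil$. By expansion, every face has degree at least $2\gamma n^{2-k}(|P|-1)\ge\gamma^kn$.

Given $b\in P$, define sets $A_i=A_i(b)$ as follows. Let $A_0$ be the set of faces from which there is a directed walk to~$b$ with exactly $k-1$ arcs, so $|A_0|\ge(\gamma^kn)^{k-1}$. Obtain $A_{i+1}$ from~$A_i$ by adding every face that sends at least $\beta n$ arcs to~$A_i$. The number of arcs from $P\setminus A_i$ to~$A_i$ is at least $2\beta n|P\setminus A_i|$ by expansion, and at most $n|A_{i+1}\setminus A_i|+\beta n|P\setminus A_i|$ by construction. Hence $|A_{i+1}\setminus A_i|\ge\beta|P\setminus A_i|$, and so
\begin{equation}\label{eq:reach}
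|P\setminus A_L(b)|\le(1-\beta)^Ln^{k-1}\le e^{-1/\beta}n^{k-1}<(\eps\beta n/4)^{k-1}.
\end{equation}

For each $a\in P$, consider the set of vertices appended by the arcs leaving~$a$. Whenever $a\in A_{i+1}(b)\setminus A_i(b)$, consider also the set of vertices appended by the arcs from~$a$ to $A_i(b)$. These are at most $2n^{2k-2}$ sets, each of size at least $\beta n$. By Lemma~\ref{lem:mcd}, the probability that one of them has fewer than $\eps\beta n/2$ vertices in~$W$ is at most $2n^{2k-2}\exp(-\eps^2\beta n/2)\le1/n$. Suppose that this does not happen.

Let $Q_1,\dots,Q_t$ be vertex-disjoint $F$-paths in $V\setminus W$, where $1\le t\le\sqrt n$, and put $Q_{t+1}=Q_1$. For each~$j$ in turn, we join $Q_j$ to $Q_{j+1}$ using at most $k-1+L$ new vertices of~$W$. As $(k+L)\sqrt n\le\eps\beta n/4$, each of the above sets always has at least $\eps\beta n/4$ unused vertices in~$W$.

Let $b$ be the first face of~$Q_{j+1}$. Extend~$Q_j$ by $k-1$ unused vertices of~$W$. There are at least $(\eps\beta n/4)^{k-1}$ ways to do this, all ending at different faces, so by~\eqref{eq:reach} we can end in $A_L(b)$. As long as the last face lies in some $A_{i+1}(b)\setminus A_i(b)$, append an unused vertex of~$W$ that moves it into $A_i(b)$. After at most~$L$ such steps the last face lies in $A_0(b)$, and we can continue directly with~$Q_{j+1}$. Once all~$t$ connections are made, we have the required $F$-cycle.
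\end{proof}

\section{From fractional matchings to tight paths}\label{sec:paths}

In this section, we show that large fractional matchings in small random sets yield a few paths covering many vertices.

Let $F$ be a cyclic $k$-graph. For $S\subseteq V$, consider the $k$-graph formed by the $k$-subsets of~$S$ that have a cyclic ordering in~$F$. Let $\nu_F(S)$ be $k$ times the largest total weight of a fractional matching in this $k$-graph. Thus $\nu_F(S)\le|S|$, with equality if there is a perfect fractional matching. A \emph{sample} from a non-empty set $U\subseteq V$ is a set $S=\{x_1,\dots,x_s\}$, where $x_1,\dots,x_s\in U$ are chosen independently and uniformly at random. Put
\[
\Phi_F(U)=\frac{|U|}{s}\,\EE\,\nu_F(S),
\]
so that $0\le\Phi_F(U)\le|U|$.

\begin{lem}\label{lem:paths}
Let $F_1$ and $F_2$ be cyclic $k$-graphs, let $F=F_1\cup F_2$ and let $\varnothing\ne U_0\subseteq V$. Then at least $\Phi_F(U_0)-5\eps n$ vertices can be covered by at most $\sqrt n$ vertex-disjoint paths in~$U_0$, each of which is an $F_1$-path or an $F_2$-path.
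\end{lem}

\begin{proof}
We omit the subscript~$F$ and let $m=\lceil\sqrt n\rceil$. Consider any $U\subseteq V$ with $|U|\ge\eps n$, and let $S=\{x_1,\dots,x_s\}$ be a sample from~$U$. Put $\mu=\EE\,\nu(S)/s$ and
\[
y(v)=\EE[\nu(S)\mid x_1=v]-(s-1)\mu\qquad\text{for }v\in U.
\]
The average of~$y$ over~$U$ is~$\mu$. We think of $y(v)$ as the amount by which $\Phi(U)$ drops when~$v$ is removed. The first claim makes this precise.

\begin{claim}\label{claim:cost}
Let $\theta\in\{0,1\}$ and $X\subseteq U$. If $|X|\le km$ and $y(X)\le(\theta+\eps)|X|$, then $\Phi(U)-\Phi(U\setminus X)\le(\theta+4\eps)|X|$.
\end{claim}

\begin{proofclaim}
Let $t=|X|/|U|$ and $\lambda=(1-t)^{s-1}$. By~\eqref{eq:constants} we have $s^2t\le\eps$, and so $1-\eps\le\lambda\le1-(s-1)t+s^2t^2$. The sample avoids~$X$ with probability $(1-t)^s$, and conditioned on this it is a sample from $U\setminus X$. Since $\nu(S)$ is non-negative and symmetric in the~$x_i$,
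\begin{align*}
\lambda\Phi(U\setminus X)
&=\frac{|U|}{s}\,\EE\bigl[\nu(S)\one_{S\cap X=\varnothing}\bigr]
\ge\Phi(U)-|U|\,\EE\bigl[\nu(S)\one_{x_1\in X}\bigr]\\
&=\Phi(U)-y(X)-(s-1)\mu|X|
=\bigl(1-(s-1)t\bigr)\Phi(U)-y(X)\\
&\ge\lambda\Phi(U)-s^2t^2|U|-y(X).
\end{align*}
As $s^2t^2|U|\le\eps|X|$, we get $\Phi(U)-\Phi(U\setminus X)\le\frac{\theta+2\eps}{1-\eps}|X|\le(\theta+4\eps)|X|$.
\end{proofclaim}

The second claim finds a vertex or a path that is cheap to remove.

\begin{claim}\label{claim:cheap}
Either $y(v)\le\eps$ for some $v\in U$, or there is an $F_1$-path or an $F_2$-path whose vertex set $X\subseteq U$ satisfies $|X|=km$ and $y(X)\le(1+\eps)|X|$.
\end{claim}

\begin{proofclaim}
Suppose that $z(v)=y(v)-\eps$ is positive for all $v\in U$. Let $F'$ be the set of $e\in F$ that lie inside~$U$ and satisfy $z(e)\le k$. If $S$ contains no member of~$F'$ and $\varphi$ is a fractional matching attaining $\nu(S)$, then
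\[
\nu(S)=k\sum_e\varphi(e)\le\sum_e\varphi(e)z(e)\le z(S)\le\sum_{i=1}^sz(x_i).
\]
In any case $\nu(S)\le s$. Writing~$p$ for the probability that~$S$ contains a member of~$F'$ and taking expectations, we obtain $s\mu\le s(\mu-\eps)+sp$. Therefore $\eps\le p\le|F'|(s/|U|)^k$, which by~\eqref{eq:constants} gives
\[
|F'|\ge\eps(\eps n/s)^k>2km\,n^{k-1}.
\]
By Proposition~\ref{prop:path}, for some $i\in\{1,2\}$ there is an $(F'\cap F_i)$-path on~$km$ vertices. Its vertex set~$X$ is a disjoint union of~$m$ members of~$F'$, so $z(X)\le km=|X|$.
\end{proofclaim}

Now start with $U=U_0$. While $|U|\ge\eps n$, compute~$y$ for the current set~$U$ and remove from~$U$ a vertex or a path given by Claim~\ref{claim:cheap}. By Claim~\ref{claim:cost}, removing a vertex lowers $\Phi(U)$ by at most $4\eps$, and removing a path lowers it by at most $(1+4\eps)km$. At the end $\Phi(U)\le|U|<\eps n$. So if the removed paths have~$N$ vertices in total, then $\Phi(U_0)\le\eps n+N+4\eps n$. There are at most $n/(km)\le\sqrt n$ of these paths.
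\end{proof}

\section{Monochromatic connected matchings in \texorpdfstring{$K_s^{(k)}$}{Ks(k)}}\label{sec:match}

This section contains the only part of the argument that depends on there being just two colours. It works for any integer $s\ge k$.

\begin{lem}\label{lem:matching}
Every $2$-edge-coloured $K_s^{(k)}$ has a perfect fractional matching supported on at most one red and at most one blue tight component.
\end{lem}

Fix such a colouring on the vertex set $\{1,\dots,s\}$, and refer to its monochromatic tight components simply as \emph{components}. Let~$J$ be the graph whose nodes are the edges of $K_s^{(k)}$, two being joined if they are adjacent. Let~$T$ be the simple graph obtained from~$J$ by contracting each component to a single node. Both graphs are connected, and neighbours in~$T$ have different colours. We need two propositions, the first of which corresponds to~\cite[Lemma~3.6]{LP2}.

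\begin{prop}\label{prop:tree}
The graph $T$ is a tree.
\end{prop}

\begin{proof}
Suppose that an edge $XY$ of~$T$ lies on a cycle. Call a closed walk in~$J$ \emph{odd} if an odd number of its steps go between~$X$ and~$Y$. As each component is connected in~$J$, the cycle lifts to a closed walk with exactly one such step. On the other hand, no triangle of~$J$ is odd. Indeed, if a triangle has one node in~$X$ and one in~$Y$, then its third node shares a colour with one of them and so lies in $X\cup Y$.

Give each $k$-set~$e$ the weight $\sum_{v\in e}2^v$, so that all weights are distinct. Take an odd closed walk whose terms have the least total weight, and let~$e$ be a heaviest term. Write the terms before and after it as $e'=e-a+b$ and $e''=e-c+d$, where $a,c\in e$ and $b,d\notin e$. Then $b<a$ and $d<c$.

If $e'$ and $e''$ are equal or adjacent, then omitting the detour through~$e$ gives a lighter closed walk, which is still odd. So $a\ne c$ and $b\ne d$, and by symmetry we may assume that $c<a$. Now $e^*=e-a+d$ is lighter than~$e$ and is adjacent to each of $e$, $e'$ and~$e''$. Since neither of the triangles $e'ee^*$ and $e''ee^*$ is odd, replacing the term~$e$ by~$e^*$ gives a lighter odd closed walk, a contradiction.
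\end{proof}

Write $\one_e\in\mathbb R^s$ for the indicator vector of an edge~$e$.

\begin{prop}\label{prop:convex}
Let $C$ be a component on the path in~$T$ between components~$X$ and~$Y$, and let $e\in X$ and $f\in Y$. Then the segment from $\one_e$ to $\one_f$ meets the convex hull of $\{\one_g\colon g\in C\}$.
\end{prop}

\begin{proof}
If not, then a hyperplane strictly separates these two compact convex sets. That is, there are real vertex weights~$w$ with $w(g)>\max\{w(e),w(f)\}$ for all $g\in C$. Let~$h$ consist of~$k$ vertices of smallest weight. Exchanging the vertices of $e\setminus h$ one at a time for those of $h\setminus e$ gives a walk in~$J$ from~$e$ to~$h$ along which~$w$ never increases. There is such a walk from~$f$ to~$h$ as well. Both walks avoid~$C$, so~$X$ and~$Y$ are connected in $T-C$. This contradicts Proposition~\ref{prop:tree}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
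Let $T'$ be a smallest subtree of~$T$ whose components together support a perfect fractional matching. It exists because $K_s^{(k)}$ has a perfect fractional matching with equal weights. If~$T'$ has at most two nodes, then we are done. Otherwise, let~$X$ and~$Y$ be two leaves of~$T'$ and let~$C$ be an inner node of the path between them.

By compactness, there is a perfect fractional matching~$\varphi$ supported on~$T'$ for which $\varphi(X\cup Y)$ is least. By the minimality of~$T'$, there are $e\in X$ and $f\in Y$ with $\delta=\min\{\varphi(e),\varphi(f)\}>0$. Proposition~\ref{prop:convex} gives
\[
\lambda\one_e+(1-\lambda)\one_f=\sum_{g\in C}\lambda_g\one_g
\]
with $0\le\lambda\le1$ and all $\lambda_g\ge0$. Subtract $\delta\lambda$ from $\varphi(e)$ and $\delta(1-\lambda)$ from $\varphi(f)$, and add $\delta\lambda_g$ to $\varphi(g)$ for each $g\in C$. The result is again a perfect fractional matching supported on~$T'$, and it has less weight on $X\cup Y$, a contradiction.
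\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $K$ be a $2$-edge-coloured complete $k$-graph on~$V$. As explained after~\eqref{eq:constants}, it is enough to cover $(1-9\eps)n$ vertices.

Apply Lemma~\ref{lem:decomp} to the set of all cyclic orderings of red edges, and again to the set of all cyclic orderings of blue edges. We refer to the resulting expanders as the \emph{red} and the \emph{blue} expanders. Call an edge of~$K$ \emph{bad} if one of its cyclic orderings lies in none of them. There are at most $4\gamma n^k$ bad edges.

Place each vertex independently in $W_1$, $W_2$ or~$U$ with probabilities $\eps$, $\eps$ and $1-2\eps$, respectively. By Lemmas~\ref{lem:mcd} and~\ref{lem:reservoir}, with probability at least $1-\exp(-2\eps^2n)-2\gamma^{1-k}/n>0$ we have that $|U|\ge(1-3\eps)n$, that $W_1$ is a reservoir for every red expander and that $W_2$ is a reservoir for every blue expander. Fix such a partition.

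\begin{claim}\label{claim:pair}
There are $F_1$ and $F_2$ such that $F_1$ is empty or a red expander, $F_2$ is empty or a blue expander, and $\Phi_{F_1\cup F_2}(U)\ge(1-\eps)|U|$.
\end{claim}

\begin{proofclaim}
Let $S$ be a sample from~$U$. The probability that $|S|<s$ or that~$S$ contains a bad edge is at most
\[
\frac{s^2}{|U|}+4\gamma n^k\Bigl(\frac{s}{|U|}\Bigr)^k\le\frac{2s^2}{n}+\frac{2^{k+2}}{s}\le\frac12.
\]
Suppose that neither happens. Let~$e$ and~$e'$ be adjacent edges of the same colour in the induced subgraph $K[S]$, and let~$F$ be one of our expanders that contains a cyclic ordering of~$e$. Write this ordering as $(v_1\dots v_k)$, where $e'=\{v_2,\dots,v_{k+1}\}$. As~$e'$ is not bad, $(v_2\dots v_{k+1})$ lies in an expander of the same colour. That expander shares the face $v_2\dots v_k$ with~$F$, so it is~$F$.

It follows that, for each monochromatic tight component of $K[S]$, a single expander of that colour contains a cyclic ordering of each of its edges. By Lemma~\ref{lem:matching}, we therefore have $\nu_{F_1\cup F_2}(S)=s$ for some $F_1$ and~$F_2$ of the permitted kinds. There are at most $(\gamma^{1-k}+1)^2\le\gamma^{-2k}$ such pairs. Hence for one fixed pair, writing $\nu=\nu_{F_1\cup F_2}$, we have
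\[
\PP[\nu(S)=s]\ge\gamma^{2k}/2.
\]

Adding a vertex to a set cannot decrease~$\nu$ and increases it by at most~$k$. So altering one of the~$s$ random vertices changes $\nu(S)$ by at most~$k$. If $\EE\,\nu(S)<(1-\eps)s$, then Lemma~\ref{lem:mcd} gives
\[
\PP[\nu(S)=s]\le\exp(-2\eps^2s/k^2)\le\exp\bigl(-2/(\eps k^2)\bigr)<\gamma^{2k}/2,
\]
where the last step holds because $\gamma\ge\eps^{4(k+1)}$ and~$\eps$ is small. This contradiction shows that $\EE\,\nu(S)\ge(1-\eps)s$, as claimed.
\end{proofclaim}

By Claim~\ref{claim:pair} and Lemma~\ref{lem:paths}, there are at most $\sqrt n$ vertex-disjoint $F_1$-paths and $F_2$-paths in~$U$ that together cover at least
\[
(1-\eps)(1-3\eps)n-5\eps n\ge(1-9\eps)n
\]
vertices. For $i\in\{1,2\}$, join the $F_i$-paths into an $F_i$-cycle using the reservoir~$W_i$, or take the empty cycle if there are no such paths. This gives a red and a blue tight cycle, and they are vertex-disjoint because $U$, $W_1$ and~$W_2$ are disjoint. \qed

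\section{Concluding Remarks}\label{sec:remarks}

The proof gives Theorem~\ref{thm:main} for any $c<1/(60k^3)$, and we have not tried to optimise this. Some error term is necessary: for each $k\ge3$ there are arbitrarily large $2$-edge-coloured complete $k$-graphs with no partition into a red and a blue tight cycle~\cite[Proposition~1.1]{LP1}. It would be interesting to know whether the number of uncovered vertices can be bounded in terms of~$k$ alone.

\end{document}
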